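\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Spreading Models in Uniformly Convex Spaces]{Semilattices of Spreading Models in Uniformly Convex Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $SP_w(X)$ be the semilattice of spreading models of normalized weakly null
sequences in a Banach space $X$, taken up to equivalence. We prove that for
every countable semilattice $L$ without an infinite increasing sequence, there
is a uniformly convex space $X$ with an unconditional basis such that
$SP_w(Y)$ is order isomorphic to $L$ for every infinite-dimensional closed
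subspace $Y$ of $X$. Countability may be replaced by a condition that is
necessary for $L$ to occur in any separable space. In particular, there is a
uniformly convex space whose spreading models are all equivalent, but not to
the unit vector basis of $c_0$ or of any $\ell^p$. These results answer
questions of Argyros, of Dilworth, Odell and Sari, of Leung and Tang, and of
Dodos.
\end{abstract}
\maketitle

A normalized basic sequence $(x_j)$ in a real Banach space \emph{generates a
spreading model} if the limit
\begin{equation}\label{sm}
\rho(a)=\lim_{\substack{j_1\to\infty\\ j_1<\dots<j_n}}
\Bigl\|\sum_{i=1}^n a_ix_{j_i}\Bigr\|
\end{equation}
exists for every finite scalar sequence $a=(a_1,\dots,a_n)$. By a theorem of
Brunel and Sucheston \cite{BS}, this can always be arranged by passing to a
subsequence. We identify the spreading model with the norm $\rho$. It is
$1$-spreading, and it is suppression $1$-unconditional when $(x_j)$ is weakly
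null. For nonnegative functions $f$ and $g$ on a common domain, write
$f\lesssim g$ if $f\le Cg$ for some constant $C$, and $f\approx g$ if
$f\lesssim g\lesssim f$. The spreading models generated by normalized weakly
null sequences in $X$, taken modulo $\approx$ and ordered by $\lesssim$, form
the partially ordered set $SP_w(X)$.

Androulakis, Odell, Schlumprecht and Tomczak-Jaegermann \cite{AOST} proved
that any two elements of $SP_w(X)$ have a least upper bound. We call a
nonempty partially ordered set with this property a \emph{semilattice}. Sari
\cite{S} showed that a countable $SP_w(X)$ has no infinite (strictly)
increasing sequence. Dilworth, Odell and Sari \cite{DOS} realized in reflexive
spaces all countable lattices that have a minimum element and no infinite
increasing sequence. They asked whether every countable semilattice without an
infinite increasing sequence occurs, possibly even in a reflexive space
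\cite[Problem 1.15]{DOS}. Leung and Tang \cite{LeT} realized all of these
semilattices in $\ell^1$-sums of Lorentz spaces $d(w,1)$. They left the
reflexive case open, even for the semilattice
$\{\{1\},\{2\},\{1,2\}\}$. Reflexive spaces in which every
infinite-dimensional subspace has the same finite chain of $\ell^p$ or $c_0$
spreading models were later constructed in \cite{ABM, BFM}; the second of
these papers also treats certain infinite chains. In the uncountable case,
Dodos \cite{D} proved that $SP_w(X)$, for separable $X$, contains an antichain
of size continuum, and asked whether it must contain an uncountable chain
\cite[\S4]{D}.

Closely related to the reflexive problem is a question of Argyros: if all
spreading models of a space are equivalent, must they be equivalent to the
norm of $c_0$ or of some $\ell^p$? See \cite[\S\S1, 4]{AOST},
\cite[(Q8)]{O} and \cite[Problem 1]{AM}. More generally,
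\cite[Problem 1.6]{DOS} asks whether a reflexive space with countably many
spreading models must have a $c_0$ or an $\ell^p$ spreading model.

We show that for every countable semilattice $L$ without an infinite
increasing sequence, there is a uniformly convex space $X$ such that
$SP_w(Y)=SP_w(X)\cong L$ for all infinite-dimensional closed subspaces $Y$ of
$X$. In fact, we characterize the semilattices without infinite increasing
sequences, countable or not, that occur in separable spaces, and obtain the
same conclusion for all of them (Theorem \ref{main}). None of our spaces has a
$c_0$ or an $\ell^p$ spreading model. It follows that the question of Argyros,
Problem 1.6 of \cite{DOS} and the question of Dodos all have negative answers.

Several ingredients come from earlier work. Submultiplicative weights are used
to control block sequences in \cite{ACL, DOS, LeT}. Our norm is assembled from
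infinitely many implicitly defined layers, as in \cite{OS} and
\cite[\S2]{AOST}. The layers are subject to a form of saturation under
constraints, a method introduced by Odell and Schlumprecht \cite{OS} and
developed in \cite{ABM, BFM, AM}. Uniform convexity is obtained by
convexification, following Figiel and Johnson \cite{FJ}.

\section{Representing Semilattices by Integer Sequences}

Let $\N=\{0,1,2,\dots\}$. For $u,v\in\N^\N$, write $u\preceq v$ if $u-v$ is
bounded above, and $u\sim v$ if $u-v$ is bounded. Suprema of families of
functions are taken pointwise. Recall that a nonempty subset of $\N^\N$ is
analytic if it is a continuous image of $\N^\N$. Borel sets are analytic, and
so are images of Borel subsets of Polish spaces under Borel maps
\cite[\S14]{K}.

A nonempty analytic set $A\subseteq\N^\N$ is a \emph{representing set} if,
for every nonempty $S\subseteq A$, the function $\sup S$ is finite and
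\begin{equation}\label{rep}
\sup S\sim\max F\sim u
\end{equation}
for some nonempty finite $F\subseteq S$ and some $u\in A$. In this case
$L(A)=A/{\sim}$, ordered by $\preceq$, is a semilattice with no infinite
increasing sequence. A semilattice is \emph{representable} if it is order
isomorphic to $L(A)$ for some representing set $A$.

\begin{theorem}\label{T1}
Let $L$ be a semilattice with no infinite increasing sequence. If $L$ is
countable, or if $L$ is order isomorphic to $SP_w(Z)$ for a separable Banach
space $Z$, then $L$ is representable.
\end{theorem}

The countable case is a variant of \cite[Theorem 1]{LeT}. For the other case
we follow the coding of spreading models in \cite[\S3]{D} and take logarithms,
as in \cite{R}. We need two known facts.

\begin{lemma}\label{known}
Let $\mathcal R$ be a nonempty set of spreading models generated by normalized
weakly null sequences in a separable Banach space $Z$.
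\begin{enumerate}
\item[(a)] \textup{(\cite{AOST}; see \cite[Fact 1.1]{DOS})} If $\mathcal R$ is
finite, then $\max\mathcal R$ is equivalent to a spreading model generated by
a normalized weakly null sequence in $Z$.
\item[(b)] \textup{(\cite[Theorem 1.4]{DOS})} If $SP_w(Z)$ has no infinite
increasing sequence, then $\sup\mathcal R\approx\max\mathcal F$ for some
nonempty finite $\mathcal F\subseteq\mathcal R$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $L$ is countable. List it as $(d_n)_{n\in\N}$, with each element
repeated infinitely often. For $e\in L$, put $u_e(n)=0$ if $e\le d_n$ and
$u_e(n)=n$ otherwise. Then $u_{e\vee f}=\max(u_e,u_f)$. By considering those
$n$ for which $d_n=f$, we see that $u_e\preceq u_f$ if and only if $e\le f$.
Given a nonempty $S\subseteq L$, choose $f$ maximal among the joins of
nonempty finite subsets of $S$. Then $f$ is an upper bound for $S$, so
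$\sup_{e\in S}u_e=u_f$. Hence $\{u_e:e\in L\}$ is a representing set for $L$.

Now let $L=SP_w(Z)$, and denote by $\one_n$ the sequence of $n$ ones. Let $W$
be the set of normalized sequences $(x_j)$ in $Z$ for which the limit
\eqref{sm} exists for all rational $a$, hence for all $a$, and
$\rho(\one_n)/n\to0$. This is a Borel subset of $Z^\N$. Its members are weakly
null: if a functional of norm one exceeds $\varepsilon>0$ at infinitely many
$x_j$, then $\rho(\one_n)\ge\varepsilon n$ for all $n$.

Let $\rho$ be the spreading model of a normalized weakly null sequence that is
not in $W$. By subadditivity, $\rho(\one_n)\ge cn$ for some $c>0$ and all $n$.
If $a\ge0$ has length $n$, adding $m\ge n$ consecutive shifts of $a$ gives
$m\rho(a)\ge c(m-n+1)\|a\|_1$. Thus $\rho(a)\ge c\|a\|_1$ for $a\geq0$, and
$\rho\approx\|\cdot\|_1$ by unconditionality. After adding at most one weakly
null sequence to $W$, we therefore have a Borel set whose members generate
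exactly the classes in $SP_w(Z)$.

Enumerate the finite rational sequences of supremum norm one as
$(a^r)_{r\in\N}$, and put $u_\rho(r)=\lceil\log_2\rho(a^r)\rceil$. Note that
$1\le\rho(a^r)\le\|a^r\|_1$. The set $A$ of all $u_\rho$ arising from $W$ is
a Borel image of $W$, and so is analytic. Moreover, $u_\rho\preceq u_{\rho'}$
if and only if $\rho\lesssim\rho'$, and the map $\rho\mapsto u_\rho$ commutes
with suprema. Lemma \ref{known} now yields \eqref{rep}, and $L(A)\cong L$.
\end{proof}

\section{Good Weights}

Fix $1<q<\infty$ and $1/q<\alpha<1$. Put $q'=q/(q-1)$ and $\eta=\alpha-1/q$.
A \emph{good weight} is a sequence $\beta=(\beta_k)_{k\in\N}$ of the form
\begin{equation}\label{good}
\beta_k=2^{\alpha k+2\sqrt k+v(k)},
\end{equation}
where $v$ is nondecreasing and subadditive and $0\le v(k)\le\sqrt k$. The
supremum of any nonempty family of good weights is a good weight. Since
$\sqrt{k+l}\le\sqrt k+\frac12\sqrt l$ for $l\le k$, a good weight satisfies
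\begin{equation}\label{subm}
2^{\alpha l}\beta_k\le\beta_{k+l}\le2^{-\sqrt{\min(k,l)}}\beta_k\beta_l
\qquad(k,l\in\N).
\end{equation}
For a finite scalar sequence $a$, let $a_1^*\ge a_2^*\ge\cdots$ be the
nonincreasing rearrangement of $(|a_i|)$, followed by zeros, and define
\[
N_\beta(a)=\Bigl(\sum_{k=0}^\infty(\beta_ka^*_{2^k})^q\Bigr)^{1/q}.
\]
Because $\alpha q>1$, we have
\begin{equation}\label{fund}
\|a\|_q\le N_\beta(a)\qquad\text{and}\qquad
\beta_l\le N_\beta(\one_{2^l})\le2\beta_l.
\end{equation}
In particular, for good weights $\beta$ and $\gamma$, we have
$N_\beta\lesssim N_\gamma$ if and only if $\beta\lesssim\gamma$.

The next proposition converts a representing set into a family of good weights
indexed by the branches of a tree on $\N$.

\begin{proposition}\label{tree}
Let $A$ be a representing set. There are a nonempty family $\cB$ of subsets of
$\N$ and good weights $\beta^B$, $B\in\cB$, with the following properties.
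\begin{enumerate}
\item[(B1)] If $B,B'\in\cB$ and $l\in B\cap B'$, then
$B\cap[0,l]=B'\cap[0,l]$.
\item[(B2)] Every set in the closure of $\cB$ in $2^\N$ is finite or belongs
to $\cB$.
\item[(B3)] Every $B\in\cB$ contains arbitrarily long intervals.
\item[(B4)] For $B\in\cB$ and $k\in\N$, there is $s$ such that, whenever
$B'\in\cB$ meets $B\cap[s,\infty)$, we have $\beta^{B'}_i=\beta^B_i$ for all
$i\le k$.
\item[(B5)] For every nonempty $\Sigma\subseteq\cB$, there are a nonempty
finite $F\subseteq\Sigma$ and $B_0\in\cB$ such that
$\sup_{B\in\Sigma}\beta^B\approx\max_{B\in F}\beta^B\approx\beta^{B_0}$.
\item[(B6)] The set $\{\beta^B:B\in\cB\}/{\approx}$, ordered by $\lesssim$, is
order isomorphic to $L(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bar u=\sup A$ and $H_r=1+\sum_{i<r}\bar u(i)$. Choose integers
$1\le K_0<K_1<\cdots$ with $K_r\ge H_{r+1}^2$ for all $r$ and
$K_r\ge H_{r+1}K_{r-1}$ for $r\ge1$. For $u\in\N^\N$ with $u\le\bar u$, define
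\[
v_u(k)=\sup_{r\in\N}\,(H_r+u(r))\min(1,k/K_r).
\]
The $r$th term is nondecreasing and subadditive in $k$, and it is at most
$H_{r+1}\sqrt{k/K_r}\le\sqrt k$. Thus $v_u$ determines a good weight
$\beta(u)$ through \eqref{good}. At $k=K_r$, the terms with index $i<r$ are at
most $H_r$, and those with index $i>r$ are at most $H_{i+1}K_{i-1}/K_i\le1$.
Hence $v_u(K_r)=H_r+u(r)$. Also, $u\le u'+C$ with $C\ge0$ implies
$v_u\le v_{u'}+C$. Consequently, $\beta(u)\lesssim\beta(u')$ if and only if
$u\preceq u'$. The map $u\mapsto\beta(u)$ clearly commutes with suprema.
Finally, for fixed $k\ge1$, the term with index $0$ is at least $1/K_0$, while
the term with index $r\ge1$ is at most $k/K_{r-1}$. So $v_u(k)$ depends on only
finitely many coordinates of $u$.

Let $\pi:\N^\N\to A$ be a continuous surjection. List the finite sequences
$\tau\in\N^{<\N}$ so that each comes after its proper initial segments.
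Following this list, partition $\N$ into successive intervals $J_\tau$, where
$J_\tau$ has $|\tau|+1$ elements. For $\sigma\in\N^\N$, set
\[
B_\sigma=\bigcup_{n\in\N}J_{\sigma|n},\qquad
\beta^{B_\sigma}=\beta(\pi(\sigma)),
\]
and let $\cB=\{B_\sigma:\sigma\in\N^\N\}$. Properties (B1) and (B3) are
immediate. A limit of sets in $\cB$ has the form $\bigcup_{\tau\in C}J_\tau$,
where $C$ is a chain closed under initial segments; this gives (B2). Each map
$\sigma\mapsto\beta^{B_\sigma}_i$ is locally constant, which gives (B4).
Properties (B5) and (B6) follow from \eqref{rep} and the preceding paragraph.
\end{proof}

\section{Construction of the Norm}

Throughout this section and the next, $\cB$ and $(\beta^B)$ are as in
Proposition \ref{tree}. Let $c_{00}$ be the space of finitely supported real
functions on $\N$, with the usual pairing $\langle\cdot,\cdot\rangle$. For
$E\subseteq\N$, we write $Ex$ for the product of a sequence $x$ with the
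indicator of $E$. The notation $E<E'$ means $\max E<\min E'$, and vectors are
\emph{successive} if their supports are ordered in this way.

A \emph{test} of length $n$ is a finite sequence $T=(E_m,f_m)_{m=1}^n$, where
$E_1<\dots<E_n$ are nonempty finite intervals of positive integers, $f_m\ge0$,
$\supp f_m\subseteq E_m$ and $\|f_m\|_{q'}\le1$. The \emph{types} are the
elements of $\cB\cup\{\infty\}$.
\begin{itemize}
\item $T$ has type $B\in\cB$ if every $f_m$ is supported in $B$.
\item $T$ has type $\infty$ if, whenever $m<m'$ and $B,B'\in\cB$ satisfy
\[
\|Bf_m\|_{q'}>1/\min E_m\quad\text{and}\quad\|B'f_{m'}\|_{q'}>1/\min E_m,
\]
the sets $B$ and $B'$ are distinct but agree on $[0,\min E_m)$.
\end{itemize}
A subsequence of a test of type $t$ is again a test of type $t$. Let
$\cT^t(k,s)$ be the set of tests of type $t$ and of length at most $2^k$ whose
intervals lie in $[s,\infty)$. Put $\beta^\infty=\sup_{B\in\cB}\beta^B$. For
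each type $t$, let
\[
\theta^t_k=\delta2^{-k}\beta^t_k,
\]
where $0<\delta\le1$ is fixed so that $\|\theta^\infty\|_q\le1/6$. This is
possible because $\alpha<1$.

A seminorm $\varphi$ on $c_{00}$ is \emph{monotone} if $|x|\le|y|$ implies
$\varphi(x)\le\varphi(y)$. For such a seminorm, define
\[
\widehat\varphi(x)=\sup\Bigl(\sum_i\varphi(G_ix)^q\Bigr)^{1/q},
\]
the supremum being over finite families of disjoint sets $G_i\subseteq\N$.
Then $\widehat\varphi\ge\varphi$ is a monotone seminorm with the \emph{lower
$q$-estimate}: $\sum_i\widehat\varphi(G_ix)^q\le\widehat\varphi(x)^q$ for
disjoint $G_i$. The operation $\varphi\mapsto\widehat\varphi$ is order
preserving, positively homogeneous and subadditive. It fixes every monotone
seminorm that has the lower $q$-estimate.

We define monotone seminorms $P_k$, $k\in\N$, on $c_{00}$ so that, with
$P(x)=(P_k(x))_{k\in\N}$ and
\[
T(x)=\sum_{m=1}^n\langle f_m,P(E_mx)\rangle
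\]
for a test $T$, we have
\begin{equation}\label{def}
P_k=\widehat{\varphi_k},\qquad
\varphi_k(x)=\max\Bigl\{|x(k)|,\ \sup_t\sup_{T\in\cT^t(k,k+1)}
\theta^t_kT(x)\Bigr\}.
\end{equation}
The formula for $\varphi_k$ involves only those $P_l$ with $l>k$. On the
vectors supported in $[0,n]$, we may therefore set $P_k=0$ for $k>n$ and use
\eqref{def} to define $P_n,P_{n-1},\dots,P_0$ in turn. The suprema are finite,
since $\theta^t_kT(x)\le2^k\theta^\infty_k\sum_{l>k}P_l(x)$. The definitions
for different $n$ agree, because they all give $P_k(x)=0$ for
$k>\max\supp x$.

For $V\subseteq\N$ and $x\in c_{00}$, put
\[
P_V(x)=\|VP(x)\|_q,\qquad\|x\|=P_\N(x)=\|P(x)\|_q.
\]
Each $P_V$ is a monotone seminorm with the lower $q$-estimate, and
$\|x\|\ge\|x\|_q$. Let $X_0$ be the completion of $(c_{00},\|\cdot\|)$. The
unit vectors form a $1$-unconditional basis of $X_0$. H\"older's inequality
and the lower $q$-estimate give, for $(E_m,f_m)_m\in\cT^t(k,s)$,
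\begin{equation}\label{holder}
\sum_m\langle Vf_m,P(E_mx)\rangle\le\sum_mP_{V\cap[s,\infty)}(E_mx)
\le2^{k/q'}P_{V\cap[s,\infty)}(x).
\end{equation}

Let $\gamma$ be a good weight and let $s>k$. Denote by $\mathcal C(\gamma,k)$
the set of types $t$ such that $\beta^t_i\le\gamma_i$ for all $i\le k$. With
the convention $\sup\emptyset=0$, set
\[
\psi^\gamma_{k,s}(x)=\sup_{t\in\mathcal C(\gamma,k)}\ \sup_{T\in\cT^t(k,s)}
\theta^t_kT(x),\qquad Q^\gamma_{k,s}=\widehat{\psi^\gamma_{k,s}}.
\]
When $\gamma=\beta^\infty$, all types take part and we drop the superscript.

\begin{lemma}\label{est}
Let $\gamma$ be a good weight and let $s>k$.
\begin{enumerate}
\item[(a)] If $x\in c_{00}$ is supported in $[s,\infty)$, then
$P_k(x)\le\theta^\infty_k\|x\|+Q_{k,s}(x)$.
\item[(b)] $Q^\gamma_{k,s}\le2^{-k/q}\gamma_kP_{[s,\infty)}$.
\item[(c)] If $l\le k$ and $z$ is the sum of at most $2^l$ successive vectors
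$z_j\in c_{00}$, then
\[
Q^\gamma_{k,s}(z)\le3\cdot2^{-\sqrt{\min(l,k-l)}}\,\gamma_l\max_jP_{k-l}(z_j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T\in\cT^t(k,k+1)$. The terms of $T(x)$ with $\max E_m<s$ vanish. At
most one term has $\min E_m<s\le\max E_m$, and it is at most $\|x\|$. The
remaining terms form a test in $\cT^t(k,s)$. As $x(k)=0$, we obtain
$\varphi_k(x)\le\theta^\infty_k\|x\|+\psi_{k,s}(x)$. The same holds for every
restriction of $x$, and (a) follows by Minkowski's inequality.

(b) By \eqref{holder},
$\psi^\gamma_{k,s}\le2^{-k}\gamma_k2^{k/q'}P_{[s,\infty)}$, and the right-hand
side has the lower $q$-estimate.

(c) Put $\kappa=2^{-\sqrt{\min(l,k-l)}}\gamma_l$. Let
$t\in\mathcal C(\gamma,k)$ and $T\in\cT^t(k,s)$. By \eqref{subm},
$\theta^t_k\le\kappa2^{-l}\theta^t_{k-l}$. Let $T_j$ consist of the terms of
$T$ whose intervals meet $\supp z_j$, and let $n_j$ be its length. Both the
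intervals and the supports are successive, so
$\sum_jn_j\le2^k+2^l\le2^{k+1}$. Cut $T_j$ into $\lceil n_j/2^{k-l}\rceil$
tests $T_{j,i}$ of length at most $2^{k-l}$. There are at most $3\cdot2^l$ of
these in all, and each belongs to $\cT^t(k-l,k-l+1)$. Let $F_{j,i}$ be the
union of the intervals of $T_{j,i}$. For fixed $j$, these sets are disjoint.
Hence, for any $G\subseteq\N$,
\begin{align*}
\theta^t_kT(Gz)&\le\kappa2^{-l}\sum_{j,i}\theta^t_{k-l}T_{j,i}(F_{j,i}Gz_j)
\le\kappa2^{-l}\sum_{j,i}P_{k-l}(F_{j,i}Gz_j)\\
&\le\kappa2^{-l}(3\cdot2^l)^{1/q'}\Bigl(\sum_jP_{k-l}(Gz_j)^q\Bigr)^{1/q}.
\end{align*}
The last expression does not depend on $t$ or $T$, so it bounds
$\psi^\gamma_{k,s}(Gz)$. Summing $q$th powers over disjoint sets $G$ and using
the lower $q$-estimate once more, we get
\[
Q^\gamma_{k,s}(z)\le3\kappa2^{-l/q}\Bigl(\sum_jP_{k-l}(z_j)^q\Bigr)^{1/q}
\le3\kappa\max_jP_{k-l}(z_j).\qedhere
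\]
\end{proof}

The following lemma controls the types outside $\mathcal C(\gamma,k)$.

\begin{lemma}\label{other}
Let $F\subseteq\cB$ be finite, let $U=\bigcup F$, and let $\gamma$ be a good
weight with $\beta^B\le\gamma$ for all $B\in F$. For each $k$ and all
sufficiently large $s$,
\[
Q_{k,s}(x)\le Q^\gamma_{k,s}(x)+
\theta^\infty_k\bigl(2\|x\|+2^kP_{[s,\infty)\setminus U}(x)\bigr)
\qquad(x\in c_{00}).
\]
\end{lemma}

\begin{proof}
Take $s>\max(k,2^k|F|)$ so large that distinct members of $F$ differ on
$[0,s)$ and that (B4) holds for $k$, $s$ and every $B\in F$. Let
$t\notin\mathcal C(\gamma,k)$ and $T=(E_m,f_m)_m\in\cT^t(k,s)$. We claim that
$\sum_m\|Uf_m\|_{q'}\le2$.

If $t=B'\in\cB$, then $B'$ misses $U\cap[s,\infty)$ by (B4), so that $Uf_m=0$
for all $m$. If $t=\infty$, there is at most one $m$ such that
$\|Bf_m\|_{q'}>1/s$ for some $B\in F$. Indeed, two such indices would yield
distinct members of $F$ that agree on $[0,s)$. For all other $m$, we have
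$\|Uf_m\|_{q'}\le|F|/s\le2^{-k}$. This proves the claim.

The claim, together with \eqref{holder} for $V=\N\setminus U$, gives
$T(x)\le2\|x\|+2^kP_{[s,\infty)\setminus U}(x)$. Therefore
\[
\psi_{k,s}\le\psi^\gamma_{k,s}+
\theta^\infty_k\bigl(2P_\N+2^kP_{[s,\infty)\setminus U}\bigr).
\]
Now apply the operation $\varphi\mapsto\widehat\varphi$.
\end{proof}

\section{Spreading Models of Block Sequences}

In this section we show that, up to equivalence, the normalized block
sequences in any block subspace of $X_0$ generate exactly the spreading models
$N_{\beta^B}$, $B\in\cB$. Which of these is generated by $(x_j)$ is decided by
the part of $P(x_j)$ that moves off to infinity.

Call a normalized block sequence $(x_j)$ in $X_0$ \emph{regular} if it
generates a spreading model and there are $\lambda\in\ell^q$ and
$y_j\in c_{00}$ such that $0\le y_j\le P(x_j)$, the sets
$\supp x_j\cup\supp y_j$ are successive, and
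\[
\|P(x_j)-\lambda-y_j\|_q\to0.
\]
We refer to the $y_j$ as the \emph{tails}. Note that $P(x_j)\to\lambda$
pointwise, so that $\lambda\ge0$ and $\|\lambda\|_q\le1$. Also
$\|y_j\|_q\le1$. If $r_j=\max\supp x_j$, then both $x_j$ and $y_j$ are
supported in $(r_{j-1},r_j]$. Regularity passes to subsequences.

Let $(x_j)$ be regular, fix $a=(a_1,\dots,a_n)$, and let
$x=\sum_ia_ix_{j_i}$ with $j_1<\dots<j_n$. Since
$P(x)\le\sum_i|a_i|P(x_{j_i})$ and the tails are disjointly supported,
\begin{equation}\label{tail}
P_V(x)\le\|a\|_1\|V\lambda\|_q+\|a\|_q\max_i\|Vy_{j_i}\|_q+o(1)
\end{equation}
as $j_1\to\infty$, uniformly in $V\subseteq\N$.

\begin{lemma}\label{reg}
Every normalized block sequence in $X_0$ has a regular subsequence. The tails
of a regular sequence satisfy $\liminf_j\|y_j\|_q>0$.
\end{lemma}

\begin{proof}
Pass to a subsequence that generates a spreading model and along which
$P(x_j)$ converges pointwise, say to $\lambda\in\ell^q$. Thin it out so that
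$\|[0,r_{j-1}](P(x_j)-\lambda)\|_q\to0$, where $r_j=\max\supp x_j$, and
discard the first term. The vectors $y_j=(r_{j-1},r_j]P(x_j)$ then serve as
tails.

Suppose that the tails of a regular sequence tend to $0$ in norm along a
subsequence. Along it, $P(x_j)\to\lambda$ in $\ell^q$. Hence $\|\lambda\|_q=1$
and $P_{[s_j,\infty)}(x_j)\to0$, where $s_j=\min\supp x_j$. Parts (a) and (b)
of Lemma \ref{est} give $\lambda_k\le\theta^\infty_k$ for every $k$. This
contradicts $\|\theta^\infty\|_q\le1/6$.
\end{proof}

A regular sequence $(x_j)$ is \emph{concentrated} on a nonempty set
$\Sigma\subseteq\cB$ if $\liminf_j\|By_j\|_q>0$ for every $B\in\Sigma$ and, for
every $\varepsilon>0$, there is a finite $F\subseteq\Sigma$ with
\[
\limsup_j\bigl\|\bigl(\N\setminus\textstyle\bigcup F\bigr)y_j\bigr\|_q
<\varepsilon.
\]
It is \emph{dispersed} if there are intervals $E_j\supseteq\supp x_j$ and
vectors $f_j$ such that $\inf_j\langle f_j,y_j\rangle>0$ and every finite
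subsequence of $(E_j,f_j)_j$ is a test of type $\infty$. We say that $(x_j)$
\emph{has weight} $\gamma$ if either it is concentrated on some $\Sigma$ and
$\gamma=\sup_{B\in\Sigma}\beta^B$, or it is dispersed and
$\gamma=\beta^\infty$.

For a nonzero $y\ge0$ in $c_{00}$, let $y^\#=(y/\|y\|_q)^{q-1}$. Then
$\|y^\#\|_{q'}=1$ and $\langle y^\#,y\rangle=\|y\|_q$. The next argument is of
a kind familiar from tree spaces; compare \cite{H}.

\begin{lemma}\label{dich}
Every regular sequence has a subsequence that is concentrated or dispersed.
\end{lemma}

\begin{proof}
We first arrange that $c_B=\lim_j\|By_j\|_q$ exists for every $B\in\cB$ and
that $\Sigma=\{B:c_B>0\}$ is countable. Let $M_0$ be the whole index set.
Given $M_{n-1}$ and $B_1,\dots,B_{n-1}$, put
\[
d_n=\sup\Bigl\{\limsup_{j\in M_{n-1}}\|By_j\|_q:
B\in\cB\setminus\{B_1,\dots,B_{n-1}\}\Bigr\}.
\]
If $d_n=0$, stop and use $M_{n-1}$. Otherwise, choose a new $B_n\in\cB$ and an
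infinite $M_n\subseteq M_{n-1}$ along which $\|B_ny_j\|_q$ has a limit greater
than $d_n/2$. By (B1), distinct members of $\cB$ have finite intersection.
Hence $\sum_n(d_n/2)^q\le1$. If the process never stops, then $d_n\to0$ and a
diagonal subsequence is as required.

We may also assume that $\|y_j\|_q^q$ converges. Its limit is
$c+\sum_{B\in\Sigma}c_B^q$ for some $c\ge0$, and for finite
$F\subseteq\Sigma$,
\[
\lim_j\bigl\|\bigl(\N\setminus{\textstyle\bigcup}F\bigr)y_j\bigr\|_q^q
=c+\sum_{B\in\Sigma\setminus F}c_B^q.
\]
If $c=0$, then $\Sigma\ne\emptyset$ by Lemma \ref{reg}, and the sequence is
concentrated on $\Sigma$.

Suppose that $c>0$. Take finite sets $F_j$ increasing to $\Sigma$. After
passing to a subsequence of $(x_j)$, the vectors
$y'_j=(\N\setminus\bigcup F_j)y_j$ satisfy $\|y'_j\|_q^q\ge c/2$, and
$\|By'_j\|_q\to0$ for every $B\in\cB$. In each of the two cases below, we pass
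to a further subsequence, relabelled $(x_j)_{j\ge0}$, and set
$r_j=\max\supp x_j$ and $E_j=(r_{j-1},r_j]$. We show that $(x_j)_{j\ge1}$ is
dispersed.

\medskip\noindent\underline{Case 1}. $\sup_{B\in\cB}\|By'_j\|_q\to0$.

Let $f_j=(y'_j)^\#$. Then $\langle f_j,y_j\rangle\ge(c/2)^{1/q}$ and
$\sup_B\|Bf_j\|_{q'}\to0$. Choose the subsequence so that
$\sup_B\|Bf_j\|_{q'}\le1/(1+r_{j-1})$ for $j\ge1$. For $1\le j<j'$ we then
have $\sup_B\|Bf_{j'}\|_{q'}\le1/\min E_j$, so the condition defining type
$\infty$ holds vacuously.

\medskip\noindent\underline{Case 2}. Along a subsequence, there are
$D_j\in\cB$ with $\inf_j\|D_jy'_j\|_q>0$.

We may assume that $D_j\to D$ in $2^\N$. By (B2), $\|Dy'_j\|_q\to0$. Choose the
subsequence so that the vectors $y''_j=(D_j\setminus D)y'_j$ have norms bounded
away from $0$ and $D_j$ agrees with $D$ on $[0,r_{j-1}]$ for $j\ge1$. Let
$f_j=(y''_j)^\#$. Then $\inf_j\langle f_j,y_j\rangle>0$.

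Suppose that $1\le j<j'$, that $B\in\cB$ contains a point $l\in\supp f_j$, and
that $B'\in\cB$ meets $\supp f_{j'}$. By (B1), $B$ agrees with $D_j$ on
$[0,l]$, while $B'$ agrees with $D_{j'}$, and hence with $D$, on $[0,r_j]$.
Thus both $B$ and $B'$ agree with $D$ on $[0,r_{j-1}]=[0,\min E_j)$. Since
$l\notin D$ and $l\le r_j$, we have $l\in B\setminus B'$. This verifies the
condition defining type $\infty$.
\end{proof}

We come to the main estimate. It will give the upper bound for spreading
models, and it will also allow us to produce sequences of any prescribed
weight $\beta^B$.

\begin{lemma}\label{key}
Let $(x_j)$ be a regular sequence with weight $\gamma$ and spreading model
$\rho$. Let $a=(a_1,\dots,a_n)$, and suppose that $0\le b\in c_{00}$ and the
sets $I_l\subseteq\{1,\dots,n\}$, $l\in\N$, satisfy
\[
|I_l|\le2^l,\qquad|a_i|\le\sum_{l:\,i\in I_l}b_l/\gamma_l\quad(1\le i\le n).
\]
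Define $h=(h_k)_{k\in\N}$ by
\begin{equation}\label{h}
h_k=3\sum_{l\le k}2^{-\sqrt{\min(l,k-l)}}\lambda_{k-l}b_l
+\sum_{l>k}2^{-\eta(l-k)}b_l.
\end{equation}
Then, for every $V\subseteq\N$,
\[
\limsup_{\substack{j_1\to\infty\\ j_1<\dots<j_n}}
P_V\Bigl(\sum_{i=1}^na_ix_{j_i}\Bigr)
\le3\rho(a)\|V\theta^\infty\|_q+\|Vh\|_q+\|a\|_q.
\]
\end{lemma}

\begin{proof}
Write $x=\sum_ia_ix_{j_i}$ and $s=\min\supp x_{j_1}$. All upper limits are
taken as in the statement, so that $s\to\infty$ and $\|x\|\to\rho(a)$. Fix
$k$. We claim that
\begin{equation}\label{reduce}
\limsup P_k(x)\le3\theta^\infty_k\rho(a)+\limsup Q^\gamma_{k,s}(x).
\end{equation}
If $\gamma=\beta^\infty$, this follows from Lemma \ref{est}(a). Otherwise the
sequence is concentrated. Given $\varepsilon>0$, take $F$ as in the definition
of a concentrated sequence and let $U=\bigcup F$. By \eqref{tail},
$\limsup P_{[s,\infty)\setminus U}(x)\le\varepsilon\|a\|_q$. Lemmas
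\ref{est}(a) and \ref{other} therefore give \eqref{reduce} with an additional
term $2^k\theta^\infty_k\varepsilon\|a\|_q$ on the right. Letting
$\varepsilon\to0$ proves the claim.

Put $z_l=\sum_{i\in I_l}x_{j_i}$. As $Q^\gamma_{k,s}$ is a monotone seminorm,
\[
Q^\gamma_{k,s}(x)\le\sum_l\frac{b_l}{\gamma_l}Q^\gamma_{k,s}(z_l),
\]
and the sum is finite. For $l\le k$, Lemma \ref{est}(c) gives
\[
\limsup Q^\gamma_{k,s}(z_l)\le
3\cdot2^{-\sqrt{\min(l,k-l)}}\gamma_l\lambda_{k-l}.
\]
For $l>k$, we use Lemma \ref{est}(b), \eqref{tail} and the first inequality in
\eqref{subm} to obtain
\[
\limsup Q^\gamma_{k,s}(z_l)\le2^{-k/q}\gamma_k2^{l/q}
\le2^{-\eta(l-k)}\gamma_l.
\]
Thus $\limsup P_k(x)\le3\theta^\infty_k\rho(a)+h_k$ for every $k$. Apply this
to the finitely many $k\in V\cap[0,K]$, and apply \eqref{tail} to the set
$(K,\infty)$. We get
\[
\limsup P_V(x)\le3\rho(a)\|V\theta^\infty\|_q+\|Vh\|_q+\|a\|_q
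+\|a\|_1\|(K,\infty)\lambda\|_q.
\]
It remains to let $K\to\infty$.
\end{proof}

\begin{proposition}\label{model}
If a regular sequence has weight $\gamma$, then its spreading model $\rho$
satisfies $\rho\approx N_\gamma$. Consequently, every spreading model of a
normalized block sequence in $X_0$ is equivalent to $N_{\beta^B}$ for some
$B\in\cB$.
\end{proposition}

\begin{proof}
Given $a$, rank its entries by decreasing modulus. Let $I_l$ be the set of
indices whose rank lies in $[2^l,2^{l+1})$, and let $b_l=\gamma_la^*_{2^l}$.
Then Lemma \ref{key} applies, and $\|b\|_q=N_\gamma(a)$. Put
$g=(2^{-\sqrt l})_{l\in\N}\in\ell^1$. Since
$2^{-\sqrt{\min(l,k-l)}}\le g_l+g_{k-l}$, the first sum in \eqref{h} is at most
the $k$th term of $(gb)*\lambda+b*(g\lambda)$, where $*$ denotes convolution
and the products are pointwise. We have $\|gb\|_1\le\|g\|_1\|b\|_q$ and
$\|g\lambda\|_1\le\|g\|_1$. Young's inequality therefore gives
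\[
\|h\|_q\le C_0\|b\|_q,\qquad C_0=6\|g\|_1+\sum_{i\ge1}2^{-\eta i}.
\]
By Lemma \ref{key} with $V=\N$ and by \eqref{fund},
$\rho(a)\le\frac12\rho(a)+(C_0+1)N_\gamma(a)$. Hence $\rho\lesssim N_\gamma$.

For the reverse inequality, suppose that $t$ is a type and that, for all large
$j$, we are given $E_j\supseteq\supp x_j$ and $f_j$ with
$\langle f_j,y_j\rangle\ge c>0$, such that finite subsequences of
$(E_j,f_j)_j$ are tests of type $t$. Let $x=\sum_{i=1}^na_ix_{j_i}$ and
$2^k\le n$. Form a test from the pairs $(E_{j_i},f_{j_i})$ corresponding to the
$2^k$ largest values of $|a_i|$. For large $j_1$ it belongs to $\cT^t(k,k+1)$.
Since $P(E_{j_i}x)=|a_i|P(x_{j_i})\ge|a_i|y_{j_i}$, we obtain
\[
P_k(x)\ge c\,\theta^t_k\sum_{i=1}^{2^k}a_i^*\ge c\delta\beta^t_ka^*_{2^k}.
\]
It follows that $\rho\ge c\delta N_{\beta^t}$.

In the dispersed case this applies with $t=\infty$, as required. If the
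sequence is concentrated on $\Sigma$, it applies with any $t=B\in\Sigma$, on
taking $E_j=(r_{j-1},r_j]$ and $f_j=(By_j)^\#$. By (B5), there is a finite
$F\subseteq\Sigma$ with $\gamma\approx\max_{B\in F}\beta^B$. Hence
$N_\gamma\lesssim\sum_{B\in F}N_{\beta^B}\lesssim\rho$.

The last assertion follows from Lemmas \ref{reg} and \ref{dich} and from (B5).
\end{proof}

\begin{proposition}\label{her}
Let $B\in\cB$. Every normalized block sequence $(x_j)$ in $X_0$ has a
normalized block sequence that generates a spreading model equivalent to
$N_{\beta^B}$.
\end{proposition}

\begin{proof}
We may assume that $(x_j)$ is regular, with weight $\gamma$ and spreading
model $\rho$. By Proposition \ref{model} and \eqref{fund}, there are
$0<c\le C<\infty$ such that $c\le\rho(\gamma_l^{-1}\one_{2^l})\le C$ for all
$l$. Given $n\ge1$, use (B3) to choose $l\ge n$ with $[l-n,l+n]\subseteq B$.
Apply Lemma \ref{key} with $a=\gamma_l^{-1}\one_{2^l}$,
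$I_l=\{1,\dots,2^l\}$ and $b$ the $l$th unit vector. Here
$h_k\le3\lambda_{k-l}$ for $k\ge l$ and $h_k=2^{-\eta(l-k)}$ for $k<l$, while
$\|a\|_q\le2^{-\eta l}$. Therefore
\[
\|(\N\setminus B)h\|_q+\|a\|_q\le
\varepsilon_n:=3\|(n,\infty)\lambda\|_q+\sum_{i\ge n}2^{-\eta i},
\]
and $0<\varepsilon_n\to0$. By the lemma, we can choose a block sequence $(z_n)$
of $(x_j)$ such that $\|z_n\|\ge c/2$ and
\[
P_{[s,\infty)\setminus B}(z_n)\le3C\|[s,\infty)\theta^\infty\|_q+2\varepsilon_n
\qquad(0\le s\le n).
\]
Pass to a regular subsequence of $(z_n/\|z_n\|)$, with tails $(y'_n)$. For
fixed $s$, the tails are eventually supported in $[s,\infty)$, and so
\[
\limsup_n\|(\N\setminus B)y'_n\|_q\le6Cc^{-1}\|[s,\infty)\theta^\infty\|_q.
\]
Letting $s\to\infty$, we see that $\|(\N\setminus B)y'_n\|_q\to0$. By Lemma
\ref{reg}, the subsequence is concentrated on $\{B\}$. Proposition \ref{model}
completes the proof.
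\end{proof}

\section{Uniformly Convex Spaces with Prescribed Spreading Models}

We now pass from $X_0$ to a uniformly convex space. For the notions of
convexity and concavity of Banach lattices, see \cite[\S1.d]{LT}. The following
statement combines 1.f.7, 1.d.8, 1.d.5 and 1.f.1 of that book.

\begin{theorem}[\cite{LT}]\label{renorm}
Let $1<p\le r<\bar p<\infty$. A $p$-convex Banach lattice that satisfies a
lower $r$-estimate is $\bar p$-concave, and it has an equivalent lattice norm
that is uniformly convex and uniformly smooth.
\end{theorem}

\begin{theorem}\label{main}
Let $L$ be a semilattice with no infinite increasing sequence, and let
$1<p<\bar p<\infty$. The following are equivalent, and they all hold if $L$ is
countable.
\begin{enumerate}
\item[(a)] $L$ is order isomorphic to $SP_w(Z)$ for some separable Banach
space $Z$.
\item[(b)] $L$ is representable.
\item[(c)] There is a uniformly convex and uniformly smooth Banach space $X$,
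with a $p$-convex and $\bar p$-concave $1$-unconditional basis, such that
$SP_w(X)$ is order isomorphic to $L$ and $SP_w(Y)=SP_w(X)$ for every
infinite-dimensional closed subspace $Y$ of $X$. Moreover, no spreading model
of $X$ is equivalent to the norm of $c_0$ or of any $\ell^r$, $1\le r<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a). By Theorem \ref{T1}, it remains only to prove that
(b) implies (c). Let $L\cong L(A)$ for a representing set $A$. Choose $q>1$
with $pq<\bar p$, and construct $\cB$, $(\beta^B)$ and $X_0$ as above. Let $X$
be the $p$-convexification of $X_0$, that is, the completion of $c_{00}$ under
\[
\|x\|_X=\bigl\|\,|x|^p\bigr\|^{1/p}.
\]
The lattice $X$ is $p$-convex and satisfies a lower $pq$-estimate. By Theorem
\ref{renorm}, it is $\bar p$-concave and has an equivalent lattice norm that is
uniformly convex and uniformly smooth. An equivalent renorming does not change
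the sets $SP_w(Y)$, so we continue to compute with $\|\cdot\|_X$. Since $X$ is
reflexive, all of its normalized basic sequences are weakly null.

If $(x_j)$ is a normalized block sequence in $X$, then $(|x_j|^p)$ is a
normalized block sequence in $X_0$, and
\begin{equation}\label{conv}
\Bigl\|\sum_ja_jx_j\Bigr\|_X^p=\Bigl\|\sum_j|a_j|^p|x_j|^p\Bigr\|.
\end{equation}
Put $\rho_B(a)=N_{\beta^B}(|a|^p)^{1/p}$. A normalized weakly null sequence in
$X$ has a subsequence equivalent to a normalized block sequence. By
\eqref{conv} and Proposition \ref{model}, every spreading model of $X$ is
therefore equivalent to some $\rho_B$.

Conversely, let $B\in\cB$ and let $Y$ be an infinite-dimensional closed
subspace of $X$. Then $Y$ contains a sequence equivalent to a normalized block
sequence $(x_j)$. By Proposition \ref{her}, some normalized block sequence
$z_n=\sum_{j\in G_n}c_j|x_j|^p$ of $(|x_j|^p)$ generates in $X_0$ a spreading
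model equivalent to $N_{\beta^B}$. By \eqref{conv}, the vectors
$\sum_{j\in G_n}|c_j|^{1/p}x_j$ generate in $X$ a spreading model equivalent to
$\rho_B$. Hence $Y$ also has a spreading model equivalent to $\rho_B$.

We have shown that both $SP_w(Y)$ and $SP_w(X)$ consist precisely of the
classes of the $\rho_B$, $B\in\cB$. By \eqref{fund}, $\rho_B\lesssim\rho_{B'}$
if and only if $\beta^B\lesssim\beta^{B'}$. So $SP_w(X)\cong L$ by (B6).
Finally, \eqref{good} and \eqref{fund} give
\[
\alpha l+2\sqrt l\le p\log_2\rho_B(\one_{2^l})\le\alpha l+3\sqrt l+1.
\]
Thus $\log_2\rho_B(\one_{2^l})$ is not within a bounded distance of any linear
function of $l$. Hence $\rho_B$ is not equivalent to the norm of $c_0$ or of
any $\ell^r$.
\end{proof}

Together with the results of \cite{AOST} and \cite{S} quoted in the
introduction, Theorem \ref{main} shows that a nonempty countable partially
ordered set is of the form $SP_w(X)$ with $X$ reflexive if and only if it is a
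semilattice with no infinite increasing sequence. This settles the reflexive
problem of \cite{DOS} and \cite{LeT}. Taking $L$ to be a singleton answers the
question of Argyros and \cite[Problem 1.6]{DOS}.

\begin{corollary}\label{unique}
There is a uniformly convex Banach space with a $1$-unconditional basis in
which all spreading models of normalized basic sequences are equivalent to one
another, but not to the norm of $c_0$ or of any $\ell^r$, $1\le r<\infty$.
\end{corollary}

The uncountable case of the theorem answers the question of Dodos.

\begin{corollary}
There is a separable uniformly convex Banach space $X$ such that $SP_w(X)$
consists of an antichain of size continuum together with a largest element. In
particular, $SP_w(X)$ is uncountable and has no chain with three elements.
\end{corollary}

\begin{proof}
Identify $\N$ with the set of finite sequences $\tau$ of zeros and ones, and
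let $u(\tau)=|\tau|$. For $\sigma\in\{0,1\}^\N$, let $u_\sigma(\tau)=0$ if
$\tau$ is an initial segment of $\sigma$, and $u_\sigma(\tau)=|\tau|$
otherwise. The set $A=\{u\}\cup\{u_\sigma:\sigma\in\{0,1\}^\N\}$ is compact,
and $u$ is its pointwise maximum. If $\sigma\ne\sigma'$, then
$u_\sigma\not\preceq u_{\sigma'}$, and $\max(u_\sigma,u_{\sigma'})$ differs
from $u$ at only finitely many points. Hence $A$ is a representing set and
$L(A)$ has the required form. Apply Theorem \ref{main}.
\end{proof}

\noindent\textbf{Remark.} One cannot take $p=\bar p$ in Theorem \ref{main},
since a normalized unconditional basis that is both $p$-convex and $p$-concave
is equivalent to the unit vector basis of $\ell^p$. Nor can the equivalence
constants in Corollary \ref{unique} be uniformly bounded, because of Krivine's
theorem; see \cite[\S1]{AOST}. In Proposition \ref{model} the upper constant is
uniform, while the lower constant depends on the size of the tails. Theorem
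\ref{main} does not cover semilattices that contain an infinite increasing
sequence. We do not know whether every such semilattice that occurs as
$SP_w(Z)$ for a separable $Z$ also occurs for a reflexive space.

\begin{thebibliography}{99}

\bibitem{ACL} Z. Altshuler, P. G. Casazza and B.-L. Lin, \emph{On symmetric
basic sequences in Lorentz sequence spaces}, Israel J. Math. \textbf{15}
(1973), 140--155.

\bibitem{AOST} G. Androulakis, E. Odell, Th. Schlumprecht and
N. Tomczak-Jaegermann, \emph{On the structure of the spreading models of a
Banach space}, Canad. J. Math. \textbf{57} (2005), 673--707.

\bibitem{ABM} S. A. Argyros, K. Beanland and P. Motakis, \emph{Strictly
singular operators in Tsirelson like spaces}, Illinois J. Math. \textbf{57}
(2013), 1173--1217.

\bibitem{AM} S. A. Argyros and P. Motakis, \emph{On the complete separation of
asymptotic structures in Banach spaces}, Adv. Math. \textbf{362} (2020);
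arXiv:1902.10092.

\bibitem{BFM} K. Beanland, D. Freeman and P. Motakis, \emph{The stabilized set
of $p$'s in Krivine's theorem can be disconnected}, Adv. Math. \textbf{281}
(2015); arXiv:1408.0265.

\bibitem{BS} A. Brunel and L. Sucheston, \emph{On $B$-convex Banach spaces},
Math. Systems Theory \textbf{7} (1974), 294--299.

\bibitem{DOS} S. J. Dilworth, E. Odell and B. Sari, \emph{Lattice structures
and spreading models}, Israel J. Math. \textbf{161} (2007), 387--411;
arXiv:math/0508650.

\bibitem{D} P. Dodos, \emph{On antichains of spreading models of Banach
spaces}, Canad. Math. Bull. \textbf{53} (2010); arXiv:0805.2038.

\bibitem{FJ} T. Figiel and W. B. Johnson, \emph{A uniformly convex Banach space
which contains no $\ell_p$}, Compositio Math. \textbf{29} (1974), 179--190.

\bibitem{H} J. Hagler, \emph{A counterexample to several questions about Banach
spaces}, Studia Math. \textbf{60} (1977), 289--308.

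\bibitem{K} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Springer-Verlag, 1995.

\bibitem{LeT} D. H. Leung and W.-K. Tang, \emph{Semilattice structures of
spreading models}, arXiv:0708.3126.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces
II: Function Spaces}, Springer-Verlag, 1979.

\bibitem{O} E. Odell, \emph{Stability in Banach spaces}, Extracta Math.
\textbf{17} (2002), 385--425.

\bibitem{OS} E. Odell and Th. Schlumprecht, \emph{On the richness of the set of
$p$'s in Krivine's theorem}, Geometric Aspects of Functional Analysis, Oper.
Theory Adv. Appl. \textbf{77}, Birkh\"auser, 1995, 177--198.

\bibitem{R} C. Rosendal, \emph{Cofinal families of Borel equivalence relations
and quasiorders}, J. Symbolic Logic \textbf{70} (2005), 1325--1340.

\bibitem{S} B. Sari, \emph{On Banach spaces with few spreading models}, Proc.
Amer. Math. Soc. \textbf{134} (2006), 1339--1345.

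\end{thebibliography}

\end{document}
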